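\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\numberwithin{equation}{section}

\newcommand{\calc}{\mathcal{C}}
\newcommand{\cald}{\mathcal{D}}
\newcommand{\cale}{\mathcal{E}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\call}{\mathcal{L}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\calz}{\mathcal{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\hocolim}{hocolim}
\newcommand{\hlim}[1]{\varprojlim\nolimits^{#1}}
\newcommand{\hyp}{\mathfrak{hyp}}
\newcommand{\foc}{\mathfrak{foc}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\pcom}{{}^\wedge_p}
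\newcommand{\nsg}{\trianglelefteq}
\newcommand{\ol}{\overline}
\newenvironment{enuma}{\begin{enumerate}[\rm(a)]}{\end{enumerate}}

\newtheorem{Th}{Theorem}
\renewcommand{\theTh}{\Alph{Th}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Defi}[Thm]{Definition}

\title[Maps between classifying spaces of fusion systems]
{Maps between classifying spaces of fusion systems:\\
morphisms with subnormal image}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that each morphism of saturated fusion systems with subnormal image is induced by a map of classifying spaces. The map is unique up to homotopy when $p$ is odd, and we count the homotopy classes when $p=2$. Each corresponding component of the mapping space is the classifying space of the centralizer of the image. In particular, Aschbacher's centralizer of a normal subsystem is its homotopy centralizer. For a weakly normal subsystem, the mapping space need not be the classifying space of any saturated fusion system.
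\end{abstract}

\maketitle

\bigskip

By a theorem of Chermak \cite{Chermak}, each saturated fusion system $\calf$ over a finite $p$-group $S$ has a unique centric linking system $\call$. It therefore has a classifying space $B\calf=|\call|\pcom$, which comes with a map $\theta_\calf\colon BS\to B\calf$. The construction gives no recipe for maps. If $\varphi\colon\cale\to\calf$ is a morphism of saturated fusion systems, set
\[ \Map(B\cale,B\calf)_\varphi=\bigl\{f\colon B\cale\to B\calf \,\big|\, f\circ\theta_\cale\simeq\theta_\calf\circ B\varphi\bigr\}. \]
A basic problem in the subject is to describe this space: to decide whether it is nonempty, to count its components, and to determine their homotopy types.

For discrete groups, the component of $B\varphi$ in $\Map(BH,BG)$ is the classifying space of the centralizer of $\varphi(H)$. For fusion systems, two cases were worked out by Broto, Levi, and Oliver. When $\cale$ is the fusion system of a $p$-group $Q$, the space is the classifying space of $C_\calf(\varphi(Q))$ \cite[Theorem 6.3]{BLO2}, in analogy with theorems of Dwyer and Zabrodsky \cite{DZ} and of Lannes \cite{Lannes}. When $\varphi$ is the identity, each component is the classifying space of the center of $\calf$ \cite[Theorem 8.1]{BLO2}. The vanishing theorem in \cite{O} implies that all isomorphisms are realized by maps, uniquely so for odd $p$.

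Maps are known to exist in some other cases. Among them are central quotients \cite{BCGLO}, and inclusions of normal subsystems, by the work of Chermak and Henke \cite{CH}. Castellana and Libman \cite{CL} construct maps after replacing the target by a wreath product, and Ragnarsson \cite{Rag} shows that classifying \emph{spectra} are functorial. These results do not describe the mapping space.

In this paper, we solve the problem for all morphisms whose image is subnormal. There is no condition on the kernel. We make no claim about arbitrary morphisms, and Theorem \ref{ThC} below shows that the answer for them cannot take the same form.

\begin{Th} \label{ThA}
Let $\varphi\colon\cale\to\calf$ be a morphism of saturated fusion systems whose image is subnormal in $\calf$. Then there is a map $f\colon B\cale\to B\calf$ such that $f\circ\theta_\cale\simeq\theta_\calf\circ B\varphi$. If $p$ is odd, then $f$ is unique up to homotopy. Thus for odd $p$, the assignment $\calf\mapsto B\calf$ is a functor from saturated fusion systems and morphisms with subnormal image to the homotopy category.
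\end{Th}

\begin{proof}
Existence and uniqueness follow from Corollary \ref{c:subnormal} and Theorem \ref{main}(a). Surjective morphisms send normal subsystems to normal subsystems \cite[\S\,8]{A-normal}, so the morphisms with subnormal image form a category. Functoriality then follows from uniqueness.
\end{proof}

To describe the components, we need centralizers of subsystems. Let $\cald\subseteq\calf$ be a subsystem over a fully centralized subgroup $D\le S$, and set
\[ C_S(\cald)=\bigl\{x\in C_S(D)\,\big|\,\cald\subseteq C_\calf(\gen{x})\bigr\}. \]
When $\cald$ is normal, Aschbacher \cite[Chapter 6]{A-fitting} showed that $C_S(\cald)$ is a subgroup which contains the hyperfocal subgroup of $C_\calf(D)$; see also \cite{He-cent}. He defined the \emph{centralizer} $C_\calf(\cald)$ to be the subsystem of $p$-power index in $C_\calf(D)$ over $C_S(\cald)$. Henke \cite{He-subn} has constructed centralizers of subnormal subsystems by means of localities. We need neither construction as input. Our proof shows directly that Aschbacher's definition makes sense for each subnormal $\cald$, and this is the meaning of $C_\calf(\cald)$ in what follows.

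In the next theorem, $\calz_\cald$ is the functor $P\mapsto Z(P)$ on the centric orbit category of $\cald$.

\begin{Th} \label{ThB}
Let $\varphi\colon\cale\to\calf$ be a morphism of saturated fusion systems whose image $\cald$ is subnormal in $\calf$. Assume that the Sylow subgroup $D$ of $\cald$ is fully centralized in $\calf$, as is always the case when $\cald\nsg\calf$. Then each component of $\Map(B\cale,B\calf)_\varphi$ is homotopy equivalent to $BC_\calf(\cald)$, and the number of components is
\[ \frac{\bigl|\hlim1(\calz_\cald)\bigr|}{\bigl[C_S(D):C_S(\cald)Z(D)\bigr]}~. \]
\end{Th}

\begin{proof}
This follows from Corollary \ref{c:subnormal} and Theorem \ref{main}(b,c,d).
\end{proof}

Aschbacher's definition of a normal subsystem includes an extension condition. Subsystems which satisfy all of the other conditions are called \emph{weakly normal}. The extension condition is what makes the mapping space a classifying space.

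\begin{Th} \label{ThC}
For each odd prime $p$, there are a saturated fusion system $\calf$ over $C_p^3$ and a weakly normal subsystem $\cale$, with inclusion $\iota$, such that $\Map(B\cale,B\calf)_\iota$ is connected and is not the classifying space of any saturated fusion system.
\end{Th}

\begin{proof}
This is shown in Section \ref{s:example}.
\end{proof}

The proofs begin, as in \cite{JMO} and \cite{BLO2}, by writing the mapping space as a homotopy limit of spaces $\Map(BP,B\calf)$, where $P$ runs through the centric subgroups of $\cale$. The difficulty is that $\varphi(P)$ need not be centric in $\calf$, so these spaces can have homotopy in infinitely many degrees. We show that subnormality forces the automorphisms of $P$ of order prime to $p$ to act trivially on all of this homotopy, apart from the image of $Z(\varphi(P))$ in the fundamental group. That remaining piece is handled by the vanishing theorem of Chermak and Oliver. Thanks to the proof of that theorem by Glauberman and Lynd \cite{GL}, nothing here depends on the classification of finite simple groups.

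\section{Notation and background}

We refer to \cite{AKO} for the basic theory of fusion systems. Homomorphisms are composed from right to left, and $c_x$ is conjugation by $x$. We write $\calf^c$ for the set of $\calf$-centric subgroups and $\calo(\calf^c)$ for the centric orbit category. The focal and hyperfocal subgroups are denoted $\foc(\calf)\ge\hyp(\calf)$. A \emph{$p'$-element} is an element of order prime to $p$.

We often use the following observation without comment. If a $p'$-automorphism $\alpha$ of a subgroup extends to an automorphism $\beta$ of a larger finite group, then some power of $\beta$ is a $p'$-element which still extends $\alpha$.

\begin{Lem}[{\cite[\S\S\,I.2 \& I.5]{AKO}, \cite[Proposition A.8]{BLO2}}] \label{l:basic}
Let $\calf$ be a saturated fusion system over $S$, and fix $P\le S$.
\begin{enuma}
\item If $P$ is fully centralized, then each element of $\Iso_\calf(P',P)$ extends to a morphism $P'C_S(P')\to PC_S(P)$ in $\calf$. If $P$ is fully normalized, then for each $\calf$-conjugate $P'$ of $P$, some morphism $N_S(P')\to N_S(P)$ in $\calf$ sends $P'$ to $P$.
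\item If $P$ is fully centralized, then $C_\calf(P)$ is saturated and $Q=PC_S(P)$ is $\calf$-centric. Each element of $p$-power order in $\Aut_\calf(Q)$ which is the identity on $P$ lies in $\Inn(Q)$.
\item If $P$ is $\calf$-centric and $P\le Q\le S$, then each element of $\Aut_\calf(Q)$ which is the identity on $P$ lies in $\Inn(Q)$.
\end{enuma}
\end{Lem}

The last statement in (b) is the Sylow axiom for $C_\calf(P)$.

\begin{Defi}[{\cite{A-normal}, \cite[Definition I.6.1]{AKO}}]
Let $\cald\subseteq\calf$ be saturated fusion systems over $D\le S$. Then $\cald$ is \emph{weakly normal} in $\calf$ if
\begin{itemize}
\item $D$ is strongly closed in $\calf$;
\item each element of $\Aut_\calf(D)$ is an automorphism of $\cald$; and
\item each morphism of $\calf$ between subgroups of $D$ is the composite of a morphism of $\cald$ and the restriction of an element of $\Aut_\calf(D)$.
\end{itemize}
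It is \emph{normal}, written $\cald\nsg\calf$, if in addition each $\alpha\in\Aut_\cald(D)$ extends to some $\beta\in\Aut_\calf(DC_S(D))$ such that $[\beta,C_S(D)]\le Z(D)$. It is \emph{subnormal} if there is a chain $\cald=\cald_0\nsg\cald_1\nsg\cdots\nsg\cald_m=\calf$.
\end{Defi}

Thus when $\cald\nsg\calf$, each isomorphism in $\calf$ between subgroups of $D$ preserves all notions which are defined in terms of $\cald$ and are invariant under $\cald$-conjugacy. In particular, $\Aut_\cald(P)\nsg\Aut_\calf(P)$ for each $P\le D$.

Let $\cale$ and $\calf$ be saturated fusion systems over $T$ and $S$. A \emph{morphism} $\varphi\colon\cale\to\calf$ is a homomorphism $\varphi\colon T\to S$ such that each $\psi\in\Hom_\cale(P,P')$ induces a morphism $\ol\psi\in\Hom_\calf(\varphi(P),\varphi(P'))$, meaning that $\ol\psi\varphi=\varphi\psi$. The kernel $K$ of $\varphi$ is strongly closed in $\cale$. The morphisms $\ol\psi$ form a saturated fusion system over $\varphi(T)$, the \emph{image} of $\varphi$. It is isomorphic to $\cale/K$, so each of its morphisms is induced by a morphism of $\cale$ between subgroups which contain $K$ \cite[\S\,II.5]{AKO}.

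We next collect what we need about classifying spaces. For each $Q\le S$, let
\[ Y_Q\subseteq\Map(BQ,B\calf) \]
be the component which contains $\theta_\calf|_{BQ}$.

\begin{Prop} \label{p:BF}
Let $\calf$ be a saturated fusion system over $S$, with centric linking system $\call$.
\begin{enuma}
\item \textup{\cite[Proposition 2.2]{BLO2}} There is a functor $\widetilde B$ from $\calo(\calf^c)$ to spaces, which lifts the homotopy functor $P\mapsto BP$, such that $|\call|\simeq\hocolim(\widetilde B)$.
\item \textup{\cite[Corollary 4.5]{BLO2}} For each finite $p$-group $P$, the rule $\rho\mapsto\theta_\calf\circ B\rho$ induces a bijection from the $\calf$-conjugacy classes in $\Hom(P,S)$ to $[BP,B\calf]$.
\item \textup{\cite[Theorem 6.3]{BLO2}} If $Q\le S$ is fully centralized, then $Y_Q\simeq BC_\calf(Q)$, and $\theta_{C_\calf(Q)}$ is adjoint to the map $BC_S(Q)\times BQ\to B\calf$ induced by multiplication. For each $Q\le S$ and each surjection $\rho\colon P\to Q$ of finite $p$-groups, composition with $B\rho$ is an equivalence from $Y_Q$ to a component of $\Map(BP,B\calf)$.
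\item \textup{\cite[Theorems 2.5, 4.3, \& 4.4]{BCGLO}} The map $\theta_\calf$ induces an isomorphism $S/\hyp(\calf)\cong\pi_1(B\calf)$. For each subgroup $U\le S$ containing $\hyp(\calf)$, there is a unique saturated subsystem $\calf_U$ of $p$-power index over $U$. The covering space of $B\calf$ with fundamental group $U/\hyp(\calf)$ is $B\calf_U$, and $\theta_{\calf_U}$ is a lifting of $\theta_\calf|_{BU}$.
\item \textup{\cite[Theorem 5.8]{BLO2}, \cite{CL}} The map $\theta_\calf$ is injective in mod $p$ cohomology, and the homotopy groups of $B\calf$ are finite $p$-groups.
\end{enuma}
\end{Prop}

We use two results about higher limits. The first is the deep one. Recall that $\calz_\calf$ sends a morphism $\psi\colon P\to P'$ to $\psi^{-1}\colon Z(P')\to Z(P)$.

\begin{Thm}[{\cite[Theorem 3.4]{O}, after \cite{Chermak}; see also \cite{GL}}] \label{t:Z}
For each saturated fusion system $\calf$, $\hlim{i}(\calz_\calf)=0$ when $i\ge2$. If $p$ is odd, then $\hlim1(\calz_\calf)=0$ as well.
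\end{Thm}

Lynd \cite{Lynd} has recently extended this theorem to a class of functors built from subfunctors of $\calz_\calf$. The additional functors which arise here come from higher homotopy groups instead. They are handled by the following standard consequence of the work of Jackowski, McClure, and Oliver.

A nonempty full subcategory of $\calo(\cale^c)$ will be called \emph{closed} if its set of objects is closed under $\cale$-conjugacy and overgroups.

\begin{Lem} \label{l:lim}
Let $\cale$ be a saturated fusion system over $T$, let $\calc_0\subseteq\calc$ be closed subcategories of $\calo(\cale^c)$, and let $M$ be a contravariant functor from $\calc$ to finite abelian $p$-groups.
\begin{enuma}
\item Assume, for each object $P$ of $\calc$ not in $\calc_0$, that each composition factor of the $\Out_\cale(P)$-module $M(P)$ is centralized by some element of order $p$ in $\Out_\cale(P)$. Then restriction is an isomorphism $\hlim*(M)\cong\hlim*(M|_{\calc_0})$.
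\item Call $M$ \emph{inert} if for each $P$ in $\calc$, all $p'$-elements of $\Out_\cale(P)$ act trivially on $M(P)$. If $M$ is inert, then $\hlim{i}(M)=0$ for $i>0$, and the projection $\hlim0(M)\to M(T)$ is an isomorphism.
\end{enuma}
\end{Lem}

\begin{proof}
\textbf{(a) } No morphism leads out of a closed subcategory. So extending a functor by zero from a closed subcategory does not change the bar complex which computes its higher limits. It thus suffices to show that $\hlim*(M')=0$, where $M'\subseteq M$ is the subfunctor which vanishes on $\calc_0$ and agrees with $M$ elsewhere.

The functor $M'$ has a finite filtration in which each quotient is concentrated on the class of one subgroup $P$, with value a composition factor $V$ of $M(P)$. The higher limits of such a quotient are the groups $\Lambda^*(\Out_\cale(P);V)$ of \cite{JMO}, by \cite[Proposition 3.2]{BLO2}. These vanish whenever the kernel of the action on $V$ has order divisible by $p$ \cite[Proposition 6.1(ii)]{JMO}.

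\smallskip

\noindent\textbf{(b) } If $P\ne T$, then $p$ divides $|\Out_\cale(P)|$. This group acts on $M(P)$ through a $p$-group, and hence acts trivially on each composition factor. So (a) applies, with $T$ as the only object of $\calc_0$. Thus $\hlim*(M)\cong H^*(\Out_\cale(T);M(T))$, where $\Out_\cale(T)$ has order prime to $p$ and acts trivially.
\end{proof}

Finally, we recall the obstruction theory for homotopy limits. Let $\calc$ be a finite category, and let $Y$ be a contravariant functor from $\calc$ to connected spaces whose homotopy groups are finite $p$-groups. A \emph{central filtration} of $Y$ consists of a finite filtration of $\pi_n(Y(P))$, for each $n\ge1$ and each $P$, by $\pi_1(Y(P))$-invariant subgroups. We require that the filtrations be preserved by the maps in the diagram, and that $\pi_1(Y(P))$ act trivially on the successive quotients. The lower central series of the $\pi_1$-action is one example.

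The successive quotients are independent of base points, and so they are functors from $\calc$ to finite abelian $p$-groups. We call them the \emph{layers} of the filtration. We list them as $M_1,M_2,\ldots$, in order of increasing degree and from the top down in each degree, and let $n_j$ be the degree of $M_j$. The associated refinement of the Postnikov tower gives the following.

\begin{Prop}[{\cite{DK}, \cite{Woj}, \cite[\S\,XI.7]{BK}}] \label{p:tower}
In the above situation, $Y$ is the homotopy limit of a tower of functors $Y_j$, where $Y_0=*$ and $Y_j(P)\to Y_{j-1}(P)$ is a fibration with fibre $K(M_j(P),n_j)$. Each point of $\holim(Y_{j-1})$ determines an obstruction in $\hlim{n_j+1}(M_j)$, which vanishes exactly when the fibre of $\holim(Y_j)$ over that point is nonempty. In that case, the components of the fibre are in bijection with $\hlim{n_j}(M_j)$, and each has $t$-th homotopy group $\hlim{n_j-t}(M_j)$ for $t\ge1$. All of this is natural under restriction to subcategories.
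\end{Prop}

\section{Confined automorphisms and normal subsystems}

If $N\nsg G$ are groups and $P\le N$, then $[N_N(P),C_G(P)]\le C_N(P)$. In this section, we prove an analogous statement for fusion systems, in a form which can be iterated along a subnormal series. Throughout, $\calf$ is a saturated fusion system over $S$.

\begin{Defi}
If $P\le S$ is fully centralized, then $\alpha\in\Aut_\calf(P)$ is \emph{confined in $\calf$} if it extends to an element of $\Aut_\calf(PC_S(P))$ which induces the identity on $PC_S(P)/P$. For arbitrary $P\le S$, choose $\rho\in\Hom_\calf(P,S)$ such that $\rho(P)$ is fully centralized. Then $\alpha\in\Aut_\calf(P)$ is \emph{confined} if $\rho\alpha\rho^{-1}$ is confined.
\end{Defi}

By Lemma \ref{l:basic}(a), each isomorphism $P\to P'$ in $\calf$ between fully centralized subgroups extends to an isomorphism $PC_S(P)\to P'C_S(P')$. So the definition is independent of $\rho$, and is invariant under isomorphisms in $\calf$. In particular, the confined automorphisms form a normal subgroup of $\Aut_\calf(P)$. If $P$ is $\calf$-centric, then all elements of $\Aut_\calf(P)$ are confined.

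\begin{Lem} \label{l:extend}
Let $N\le S$ be fully centralized, and let $\alpha\in\Aut_\calf(N)$ be a confined $p'$-element. Let $R$ be such that $NC_S(N)\le R\le N_S(N)$, and assume that $[\alpha,c_x|_N]\in\Inn(N)$ for each $x\in R$. Then $\alpha$ extends to a $p'$-element of $\Aut_\calf(R)$ which induces the identity on $R/N$.
\end{Lem}

\begin{proof}
Set $Q=NC_S(N)\nsg R$. Choose a $p'$-element $\alpha_1\in\Aut_\calf(Q)$ which extends $\alpha$ and induces the identity on $Q/N$. Fix $x\in R$, and set $\gamma=\alpha_1c_x\alpha_1^{-1}c_x^{-1}\in\Aut_\calf(Q)$. Then $\gamma$ induces the identity on $Q/N$, and $\gamma|_N=c_n|_N$ for some $n\in N$. Hence $c_n^{-1}\gamma$ is the identity on both $N$ and $Q/N$, and so it has $p$-power order. By Lemma \ref{l:basic}(b), $\gamma\in\Inn(Q)$.

Since $Q$ is $\calf$-centric, the extension axiom now implies that $\alpha_1$ extends to some $\beta\in\Hom_\calf(R,S)$. For each $x\in R$, we have $c_{\beta(x)}|_Q=\alpha_1c_x\alpha_1^{-1}\in\Inn(Q)c_x$, and hence $\beta(x)\in Qx$. So $\beta\in\Aut_\calf(R)$, and it induces the identity on $R/Q$ and on $Q/N$. After replacing $\beta$ by a power, we can assume that it is a $p'$-element. It then induces the identity on $R/N$.
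\end{proof}

\begin{Prop} \label{p:confined}
Let $\cald\nsg\calf$ be a normal subsystem over $D$, and fix $P\le D$. Then each $p'$-element of $\Aut_\cald(P)$ which is confined in $\cald$ is confined in $\calf$.
\end{Prop}

\begin{proof}
We treat the $\cald$-centric subgroups in Step 1, and the general case in Step 2. By the remark after the definition of a normal subsystem, we are free to replace $P$ by any $\calf$-conjugate.

\smallskip

\noindent\textbf{Step 1: } We show, by downward induction on $|P|$, that if $P\in\cald^c$, then all elements of $\Aut_\cald(P)$ are confined in $\calf$. When $P=D$, this is the extension condition in the definition of normality.

Assume $P<D$, and that $P$ is fully normalized in $\calf$. Since $D$ is strongly closed, Lemma \ref{l:basic}(a) shows that $P$ is also fully normalized in $\cald$. Set $N=N_D(P)>P$.

We claim that $N$ is fully centralized in $\calf$. Given $\rho\in\Hom_\calf(N,S)$, choose $\psi\in\Hom_\calf(N_S(\rho(P)),N_S(P))$ such that $\psi\rho(P)=P$. Then $\psi\rho(N)\le D\cap N_S(P)=N$, so $\psi\rho(N)=N$. Thus $\psi$ embeds $C_S(\rho(N))$ in $C_S(N)$, which proves the claim.

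Since $[N,C_S(P)]\le D\cap C_S(P)=Z(P)$, each element of the Sylow $p$-subgroup $\Aut_D(P)$ of $\Aut_\cald(P)$ is confined in $\calf$. The confined elements form a normal subgroup. So by the Frattini argument, it remains to show that each $p'$-element $\alpha\in\Aut_\cald(P)$ which normalizes $\Aut_D(P)$ is confined.

By the extension axiom for $\cald$, $\alpha$ extends to a $p'$-element $\alpha'\in\Aut_\cald(N)$. This is confined in $\calf$ by the induction hypothesis. Set $R=NC_S(P)$; then $NC_S(N)\le R\le N_S(N)$. For $x\in C_S(P)$, the commutator $[\alpha',c_x|_N]$ lies in $\Aut_\cald(N)\nsg\Aut_\calf(N)$ and is the identity on $P$. It is therefore in $\Inn(N)$, by Lemma \ref{l:basic}(c) applied to $\cald$.

By Lemma \ref{l:extend}, $\alpha'$ extends to some $\beta\in\Aut_\calf(R)$ which induces the identity on $R/N$. Then $\beta$ normalizes $P$ and $C_R(P)=C_S(P)$, and $[\beta,C_S(P)]\le N\cap C_S(P)=Z(P)$. So $\alpha$ is confined.

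\smallskip

\noindent\textbf{Step 2: } Now let $P\le D$ be arbitrary, and let $\alpha\in\Aut_\cald(P)$ be a $p'$-element which is confined in $\cald$. We can assume that $P$ is fully centralized in $\calf$, and hence also in $\cald$ by Lemma \ref{l:basic}(a). Set $N=PC_D(P)\in\cald^c$ and $R=PC_S(P)$. Thus $NC_S(N)\le R\le N_S(N)$.

Again, $N$ is fully centralized in $\calf$. For given $\rho\in\Hom_\calf(N,S)$, the inverse of $\rho|_P$ extends to a morphism $\psi$ defined on $\rho(P)C_S(\rho(P))$. Then $\psi\rho(C_D(P))\le D\cap C_S(P)$, so $\psi\rho(N)=N$, and $\psi$ embeds $C_S(\rho(N))$ in $C_S(N)$.

By assumption, $\alpha$ extends to a $p'$-element $\alpha'\in\Aut_\cald(N)$ which induces the identity on $N/P$. By Step 1, $\alpha'$ is confined in $\calf$. For $x\in C_S(P)$, the element $[\alpha',c_x|_N]\in\Aut_\cald(N)$ is the identity on $P$ and on $N/P$. It thus has $p$-power order, and lies in $\Inn(N)$ by Lemma \ref{l:basic}(b) applied to $\cald$.

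By Lemma \ref{l:extend}, $\alpha'$ extends to a $p'$-element $\beta\in\Aut_\calf(R)$ which induces the identity on $R/N$. Since $\beta$ is a $p'$-element and also induces the identity on $N/P$, it induces the identity on $R/P$. Hence $\alpha$ is confined in $\calf$.
\end{proof}

\begin{Defi}
A saturated subsystem $\cald\subseteq\calf$ is \emph{confined} if for each $P\in\cald^c$, all $p'$-elements of $\Aut_\cald(P)$ are confined in $\calf$.
\end{Defi}

\begin{Cor} \label{c:subnormal}
Each subnormal subsystem of $\calf$ is confined.
\end{Cor}

\begin{proof}
For $P\in\cald^c$, all elements of $\Aut_\cald(P)$ are confined in $\cald$. Now apply Proposition \ref{p:confined} to each step of a subnormal series.
\end{proof}

\section{Proof of the main theorem}

Fix a saturated fusion system $\calf$ over $S$, and a subgroup $Q\le S$. For each $x\in C_S(Q)$, multiplication induces a map $B\gen{x}\to Y_Q$, and hence a conjugacy class $[x]_Q$ in $\pi_1(Y_Q)$. By Proposition \ref{p:BF}(b,c,d), this class is central when $x\in Z(Q)$. So we get a homomorphism
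\[ \zeta_Q\colon Z(Q)\longrightarrow Z(\pi_1(Y_Q)). \]
Each $\alpha\in\Aut_\calf(Q)$ induces, by composition, a self equivalence $\alpha^*$ of $Y_Q$. The next proposition, whose proof is postponed to Section \ref{s:action}, describes this map when $\alpha$ is confined.

\begin{Prop} \label{p:action}
Let $\alpha\in\Aut_\calf(Q)$ be a confined $p'$-element, and fix a base point in $Y_Q$. Then $\alpha^*$ is homotopic to a pointed map $g$ for which the following hold.
\begin{enuma}
\item The automorphism $\pi_1(g)$ has order prime to $p$, and induces the identity on $\pi_1(Y_Q)/\Img(\zeta_Q)$. Also, $\alpha$ is the identity on $\Ker(\zeta_Q)$.
\item For each $n\ge2$, $\pi_n(g)$ has $p$-power order.
\item Let $U_\alpha$ be the set of all $x\in C_S(Q)$ such that $\alpha\in\Aut_{C_\calf(\gen{x})}(Q)$. Then $U_\alpha$ is a subgroup, and $\alpha\in\Aut_{C_\calf(U_\alpha)}(Q)$. For $x\in C_S(Q)$ and $y\in[x]_Q$, $\pi_1(g)$ fixes $y$ if and only if $x\in U_\alpha$.
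\end{enuma}
\end{Prop}

We are now ready to describe the mapping space.

\begin{Thm} \label{main}
Let $\varphi\colon\cale\to\calf$ be a morphism of saturated fusion systems over $T$ and $S$, whose image $\cald$ is confined in $\calf$. Set $D=\varphi(T)$ and $X=\Map(B\cale,B\calf)_\varphi$.
\begin{enuma}
\item The space $X$ is nonempty, and it is connected if $p$ is odd.
\end{enuma}
If $D$ is fully centralized in $\calf$, then the following also hold.
\begin{enuma}
\setcounter{enumi}{1}
\item The set $C_S(\cald)$ is a subgroup of $C_S(D)$ which contains $\hyp(C_\calf(D))$, and $\cald\subseteq C_\calf(C_S(\cald))$.
\item Each component of $X$ is homotopy equivalent to $BC_\calf(\cald)$.
\item $|\pi_0(X)|\cdot[C_S(D):C_S(\cald)Z(D)]=|\hlim1(\calz_\cald)|$.
\end{enuma}
\end{Thm}

\begin{proof}
Composing $\varphi$ with an element of $\Hom_\calf(D,S)$ does not change $X$, and the image remains confined. So we can assume throughout that $D$ is fully centralized. Set $K=\Ker(\varphi)$, and write $\ol P=\varphi(P)$ for $P\le T$.

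Let $\widetilde B$ be the functor of Proposition \ref{p:BF}(a) for $\cale$. For $P\in\cale^c$, let $Y(P)$ be the component of $\Map(\widetilde B(P),B\calf)$ determined by $\varphi|_P$. Since $\varphi$ is a morphism of fusion systems, Proposition \ref{p:BF}(b) shows that $Y$ is a contravariant functor on $\calo(\cale^c)$. Since $B\calf$ is $p$-complete,
\[ X\simeq\holim_{\calo(\cale^c)}(Y). \]
By Proposition \ref{p:BF}(c), there are equivalences $Y(P)\simeq Y_{\ol P}$. Under them, a morphism $\psi$ of $\cale$ acts, up to homotopy, by composition with $B\ol\psi$. By Proposition \ref{p:BF}(e), the homotopy groups of these spaces are finite $p$-groups.

We shrink the indexing category in Step 1, compute the higher limits of the layers in Step 2, and show in Step 3 that the components of $X$ are covering spaces of $Y(T)$. These covering spaces are identified in Step 4 and counted in Step 5.

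\smallskip

\noindent\textbf{Step 1: } Let $\calc$ be the full subcategory of $\calo(\cale^c)$ whose objects are the subgroups $P$ such that $K\le P\le T$ and $\ol P\in\cald^c$. All such subgroups are $\cale$-centric, and $\calc$ is closed. We claim that
\begin{equation} \label{e:holim}
X\simeq\holim_{\calc}(Y).
\end{equation}

Let $P\in\cale^c$ be fully normalized and not in $\calc$. We first find $t\in N_T(P)\smallsetminus P$ such that $\varphi(t)$ centralizes $\ol P$. If $K\nleq P$, then $PN_K(P)=N_{PK}(P)>P$, and we take $t\in N_K(P)\smallsetminus P$. If $K\le P$, then $\ol P$ is fully normalized in $\cald\cong\cale/K$ and is not $\cald$-centric. So $C_D(\ol P)\nleq\ol P$, and we take any $t\in T$ such that $\varphi(t)\in C_D(\ol P)\smallsetminus\ol P$.

Since $P$ is $\cale$-centric, the class of $c_t$ in $\Out_\cale(P)$ is a nontrivial element of $p$-power order. It induces the identity on $\ol P$, so its action on $Y(P)$ is homotopic to the identity. Hence Lemma \ref{l:lim}(a) applies to each layer of any central filtration of $Y$, and \eqref{e:holim} follows from Proposition \ref{p:tower}. From now on, all limits are taken over $\calc$, except for those of $\calz_\cald$.

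\smallskip

\noindent\textbf{Step 2: } Let $\varphi_*\colon\calc\to\calo(\cald^c)$ be the functor induced by $\varphi$. It is bijective on objects and surjective on morphisms. Two morphisms out of $P$ have the same image under $\varphi_*$ exactly when they differ by an element of the kernel of $\Out_\cale(P)\to\Out_\cald(\ol P)$. This kernel has order prime to $p$: when $P$ is fully normalized, the Sylow $p$-subgroup $N_T(P)/P$ of $\Out_\cale(P)$ maps injectively, since $\ol P$ is $\cald$-centric. By \cite[Lemma 1.3]{BLO1}, a functor with these properties induces an isomorphism on higher limits of $p$-local functors. Thus
\begin{equation} \label{e:ZD}
\hlim*(\calz_\cald\circ\varphi_*)\cong\hlim*(\calz_\cald).
\end{equation}

For each $P$ in $\calc$, set $\ol Z(P)=\Img(\zeta_{\ol P})\le\pi_1(Y(P))$. If $\psi\in\Hom_\cale(P,P')$ and $z\in Z(\ol{P'})$, then $Y(\psi)$ sends $\zeta_{\ol{P'}}(z)$ to $\zeta_{\ol P}(\ol\psi{}^{-1}(z))$, by Proposition \ref{p:BF}(b). So $\ol Z$ is a functor, and the maps $\zeta_{\ol P}$ define a natural surjection $\calz_\cald\circ\varphi_*\to\ol Z$.

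Define a central filtration of $Y|_\calc$ as follows. In degree one, take the products of $\ol Z(P)$ with the terms of the lower central series of $\pi_1(Y(P))$, followed by the trivial subgroup. In higher degrees, take the lower central series of the $\pi_1$-action. Let $k$ be the index such that $M_k=\ol Z$ is the last layer in degree one.

Each $p'$-element of $\Out_\cale(P)$ is represented by a $p'$-element of $\Aut_\cale(P)$. This induces a $p'$-element of $\Aut_\cald(\ol P)$, which is confined in $\calf$ by assumption. By Proposition \ref{p:action}(a), it acts trivially on $\Ker(\zeta_{\ol P})$, and on $M_j(P)$ for $j<k$. By Proposition \ref{p:action}(b), its action on $M_j(P)$ for $j>k$ has $p$-power order, and hence is also trivial. So
\begin{equation} \label{e:inert}
\text{$M_j$ is inert for each $j\ne k$,}
\end{equation}
and the kernel of $\calz_\cald\circ\varphi_*\to\ol Z$ is inert as well. Together with Lemma \ref{l:lim}(b), \eqref{e:ZD}, and Theorem \ref{t:Z}, this last fact implies that
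\begin{equation} \label{e:Zbar}
\hlim1(\ol Z)\cong\hlim1(\calz_\cald) \qquad\text{and}\qquad \hlim2(\ol Z)=0.
\end{equation}

\smallskip

\noindent\textbf{Step 3: } Let $\{Y_j\}$ be the tower of Proposition \ref{p:tower}, and set $X_j=\holim(Y_j)$. Evaluation at $T$ gives a map of towers $X_j\to Y_j(T)$. For $j\ne k$, \eqref{e:inert} and Lemma \ref{l:lim}(b) show that each fibre of $X_j\to X_{j-1}$ is nonempty, and that it maps by an equivalence to the fibre $K(M_j(T),n_j)$ of $Y_j(T)\to Y_{j-1}(T)$. Hence
\begin{equation} \label{e:pullback}
X_{k-1}\simeq Y_{k-1}(T) \qquad\text{and}\qquad X\simeq X_k\times^h_{Y_k(T)}Y(T),
\end{equation}
where the last space is the homotopy pullback.

Set $H=\hyp(C_\calf(D))$. By Proposition \ref{p:BF}(c,d), $Y(T)\simeq BC_\calf(D)$, and
\[ Y_k(T)\simeq B\bigl(C_S(D)/H\bigr), \qquad Y_{k-1}(T)\simeq B\bigl(C_S(D)/HZ(D)\bigr). \]
By \eqref{e:Zbar}, the fibre of $X_k\to X_{k-1}$ is nonempty and has $|\hlim1(\calz_\cald)|$ components. Since $X_{k-1}$ is connected and $\pi_0(X)\cong\pi_0(X_k)$, point (a) now follows from Theorem \ref{t:Z}.

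Each component of that fibre is aspherical, and hence so is each component of $X_k$. A point $f\in X$ provides homotopy coherent base points in the spaces $Y(P)$. It thus makes $\pi(P)=\pi_1(Y(P),f)$ into a functor from $\calc$ to groups, and $\pi_1(X_k,f)=\varprojlim(\pi)$. Each object of $\calc$ maps to $T$, so this limit injects into $\pi(T)\cong C_S(D)/H$. By \eqref{e:pullback}, the component of $f$ in $X$ is equivalent to the covering space of $BC_\calf(D)$ with fundamental group $\varprojlim(\pi)$.

\smallskip

\noindent\textbf{Step 4: } We claim that for each $f\in X$ and each $x\in C_S(D)$,
\begin{equation} \label{e:U}
xH\in\varprojlim(\pi) \quad\iff\quad x\in C_S(\cald).
\end{equation}
Let $\mathcal A$ be the set of pairs $(P,a)$ such that $P$ is a fully normalized object of $\calc$ and $a\in\Aut_\cale(P)$ is a $p'$-element. For each such $P$, the group $\Aut_\cale(P)$ is generated by $\Aut_T(P)$ and its $p'$-elements. So by Alperin's fusion theorem, each morphism of $\cale$ between objects of $\calc$ is a composite of restrictions of elements of $\Inn(T)$ and of automorphisms $a$ with $(P,a)\in\mathcal A$. It follows that $\cald$ is generated by $\Inn(D)$ and the induced automorphisms $\ol a\in\Aut_\cald(\ol P)$. In the notation of Proposition \ref{p:action}(c), this gives
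\begin{equation} \label{e:cap}
C_S(\cald)=C_S(D)\cap\bigcap_{(P,a)\in\mathcal A}U_{\ol a}.
\end{equation}
So by that proposition, $C_S(\cald)$ is a subgroup and $\cald\subseteq C_\calf(C_S(\cald))$.

For $P$ in $\calc$, let $x_P\in\pi(P)$ be the image of $xH$ under the map induced by the inclusion $P\le T$. Thus $x_P$ lies in the class $[x]_{\ol P}$. Inner automorphisms of $T$ are trivial in the orbit category. Hence $xH\in\varprojlim(\pi)$ if and only if $\pi(a)$ fixes $x_P$ for each $(P,a)\in\mathcal A$.

Fix $(P,a)\in\mathcal A$, and let $g$ be the map which Proposition \ref{p:action} associates to $\ol a$. Then $\pi(a)=c\circ\pi_1(g)$ for some inner automorphism $c$ of the $p$-group $\pi(P)$. Since $\pi_1(g)$ is the identity modulo the center, it commutes with $c$. Both $\pi(a)$ and $\pi_1(g)$ have order prime to $p$, so $c$ is the identity. By Proposition \ref{p:action}(c), $\pi(a)$ fixes $x_P$ if and only if $x\in U_{\ol a}$. Together with \eqref{e:cap}, this proves \eqref{e:U}.

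By \eqref{e:U}, $H\le C_S(\cald)$ and $\varprojlim(\pi)=C_S(\cald)/H$. This finishes the proof of (b). Point (c) follows from Step 3 and Proposition \ref{p:BF}(d).

\smallskip

\noindent\textbf{Step 5: } The components of $X_k$ correspond to the orbits of $\pi_1(X_{k-1})\cong C_S(D)/HZ(D)$ on the set of components of the fibre of $X_k\to X_{k-1}$. The stabilizer of the component containing the image of $f$ is the image of $\pi_1(X_k,f)$. By Step 4, this has index $[C_S(D):C_S(\cald)Z(D)]$, independently of $f$. So all orbits have that length. Since the fibre has $|\hlim1(\calz_\cald)|$ components, this proves (d).
\end{proof}

\section{Proof of Proposition \ref{p:action}} \label{s:action}

Fix $Q\le S$ and a confined $p'$-element $\alpha\in\Aut_\calf(Q)$. By Lemma \ref{l:basic}(a), there is $\rho\in\Hom_\calf(QC_S(Q),S)$ such that $\rho(Q)$ is fully centralized. It induces an equivalence $Y_{\rho(Q)}\simeq Y_Q$, which matches $(\rho\alpha\rho^{-1})^*$ with $\alpha^*$ and $[\rho(x)]_{\rho(Q)}$ with $[x]_Q$. Also, $U_\alpha$ is the inverse image of $U_{\rho\alpha\rho^{-1}}$ under $\rho$. So we can assume that $Q$ is fully centralized. The choice of base point does not matter, since $Y_Q$ is connected.

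Set $R=C_S(Q)$ and $H=\hyp(C_\calf(Q))$. Choose a $p'$-element $\beta\in\Aut_\calf(QR)$ which extends $\alpha$ and is such that $[\beta,R]\le Z(Q)$.

\smallskip

\noindent\textbf{Step 1: } We first show that
\begin{equation} \label{e:fix}
H\le C_R(\beta)=U_\alpha.
\end{equation}
Set $A=[\beta,R]$. By coprime action, $R=C_R(\beta)A$ and $A=[\beta,A]$. Since $A\le Z(Q)\le Z(R)$, it follows that $R=C_R(\beta)\times A$. Each morphism of $C_\calf(Q)$ fixes those elements of $Z(Q)$ on which it is defined. So by Lemma \ref{l:transfer},
\begin{equation} \label{e:foc}
A\cap\foc(C_\calf(Q))=1.
\end{equation}
The restriction of $\beta$ to $R$ is an automorphism of $C_\calf(Q)$, and hence normalizes $H$. Thus $[\beta,H]\le A\cap H=1$.

Clearly $C_R(\beta)\subseteq U_\alpha$. Conversely, assume $x\in U_\alpha$, and let $\gamma\in\Aut_\calf(Q\gen{x})$ be an extension of $\alpha$ which fixes $x$. Then $\beta\gamma^{-1}$ is the identity on $Q$ and sends $x$ to $\beta(x)$. So $x^{-1}\beta(x)\in A\cap\foc(C_\calf(Q))=1$. This proves \eqref{e:fix}. In particular, $U_\alpha$ is a subgroup, and $\beta$ extends $\alpha$ while fixing $U_\alpha$.

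\smallskip

\noindent\textbf{Step 2: } Let $\theta\colon BR\to Y_Q\simeq BC_\calf(Q)$ be the map of Proposition \ref{p:BF}(c). We use it to choose the base point of $Y_Q$ and to identify $\pi_1(Y_Q)$ with $R/H$. The maps $\alpha^*\circ\theta$ and $\theta\circ B\beta^{-1}$ are adjoint to the maps induced by the homomorphisms
\[ (r,q)\mapsto r\,\alpha(q) \qquad\text{and}\qquad (r,q)\mapsto\beta^{-1}(r)\,q \]
from $R\times Q$ to $S$. These differ by $\beta$, so the two maps are homotopic by Proposition \ref{p:BF}(b). Hence $\alpha^*$ is homotopic to a pointed map $g$ such that $g\circ\theta\simeq\theta\circ B\beta^{-1}$ as pointed maps.

Thus $\pi_1(g)$ is the automorphism of $R/H$ induced by $\beta^{-1}$. It has order prime to $p$, and is the identity modulo $Z(Q)H/H=\Img(\zeta_Q)$. Also, $\Ker(\zeta_Q)=Z(Q)\cap H$ is fixed by $\beta$, by \eqref{e:fix}. This proves (a).

Since $\pi_1(g)$ commutes with all inner automorphisms, it fixes a given element of $[x]_Q$ if and only if it fixes $xH$. This happens exactly when $x^{-1}\beta(x)\in A\cap H$. By \eqref{e:foc} and \eqref{e:fix}, that is equivalent to $x\in U_\alpha$. This finishes the proof of (c).

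\smallskip

\noindent\textbf{Step 3: } Let $\widetilde Y$ be the universal cover of $Y_Q$. Let $\widetilde g\colon\widetilde Y\to\widetilde Y$ and $\widetilde\theta\colon BH\to\widetilde Y$ be the pointed liftings of $g$ and of $\theta|_{BH}$. Since $\beta$ is the identity on $H$, we have $\widetilde g\circ\widetilde\theta\simeq\widetilde\theta$. By Proposition \ref{p:BF}(d,e), $\widetilde\theta$ is injective in mod $p$ cohomology. So $\widetilde g$ induces the identity on $H^*(\widetilde Y;\F_p)$, and (b) follows from Lemma \ref{l:unipotent}. \qed

\section{A weakly normal subsystem} \label{s:example}

We now prove Theorem \ref{ThC}. Let $p$ be odd, and set $T=C_p$, $V=C_p^2$, and $S=T\times V$. Let $\gen{a}\cong C_4$ act on $T$ by inversion, and on $V$ via the matrix $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. Thus $C_S(a)=1$, while $a^2$ centralizes $T$ and inverts $V$. Set
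\[ G=S\rtimes\gen{a}, \qquad \calf=\calf_S(G), \qquad \cale=\calf_T(T\gen{a}). \]
Then $T$ is strongly closed in $\calf$ and $\Aut_\cale(T)=\Aut_\calf(T)\cong C_2$, so $\cale$ is weakly normal in $\calf$. Set $X=\Map(B\cale,B\calf)_\iota$.

The only $\cale$-centric subgroup is $T$. So $X$ is the homotopy fixed point space $Y^{hC_2}$, where
\[ Y\simeq BC_G(T)\pcom\simeq BT\times B(V\gen{a^2})\pcom, \]
and where the generator of $C_2$ acts, up to homotopy, as conjugation by $a$. Since $|C_2|$ is prime to $p$, Proposition \ref{p:tower} shows that $X$ is nonempty and connected, with $\pi_n(X)\cong\pi_n(Y)^{C_2}$.

The space $B(V\gen{a^2})\pcom$ is simply connected, and its second homotopy group is
\[ H_2(V\gen{a^2};\Z_{(p)})\cong\Lambda^2V\cong\Z/p. \]
Here $a$ acts via its determinant on $V$, which is $1$. Thus $\pi_2(X)\cong\Z/p$, and $X$ is not contractible.

Let $P$ be any finite $p$-group. Then $\Map(BP,X)\simeq\Map(BP,Y)^{hC_2}$. By Proposition \ref{p:BF}(b), the components of $\Map(BP,Y)$ correspond to the $\gen{a^2}$-orbits in $\Hom(P,S)$. If the orbit of $\rho$ is $a$-invariant, then $\rho(P)$ is centralized by $a$ or by $a^{-1}$, and so $\rho$ is trivial. The only invariant component is thus that of the constant maps, which is equivalent to $Y$ by Proposition \ref{p:BF}(c). Hence $\Map(BP,X)\simeq X$ is connected, and each map $BP\to X$ is null homotopic.

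If $X\simeq B\calf'$ for a saturated fusion system $\calf'$ over $S'$, then $\theta_{\calf'}$ is null homotopic. So $S'=1$ by Proposition \ref{p:BF}(b), and $X$ is contractible, a contradiction. \qed

\appendix

\section{Transfer and unipotent self maps}

We prove here two standard lemmas which were used in Section \ref{s:action}.

\begin{Lem} \label{l:transfer}
Let $\calf$ be a saturated fusion system over $S=S_0\times A$, where $A$ is abelian. Assume that each morphism of $\calf$ fixes those elements of $A$ on which it is defined. Then $A\cap\foc(\calf)=1$.
\end{Lem}

\begin{proof}
By \cite[Proposition 5.5]{BLO2}, $\calf$ has a characteristic biset. Its orbits provide subgroups $P_i\le S$ and morphisms $\psi_i\in\Hom_\calf(P_i,S)$ with the following properties. The integer $m=\sum_i[S:P_i]$ is prime to $p$, and for each $\lambda\in\Hom(S,A)$, the product of transfers
\[ \lambda^*=\prod_i\operatorname{trf}_{P_i}^S(\lambda\circ\psi_i)\in\Hom(S,A) \]
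is $\calf$-stable. In particular, $\foc(\calf)\le\Ker(\lambda^*)$.

Let $\lambda$ be the projection. Each $z\in A$ is central in $S$, so its transfer to $P_i$ is the class of $z^{[S:P_i]}\in A\cap P_i$, which is fixed by $\psi_i$. Thus $\lambda^*(z)=z^m$, and $\lambda^*$ is injective on $A$.
\end{proof}

\begin{Lem} \label{l:unipotent}
Let $Y$ be a simply connected space whose homotopy groups are finite $p$-groups. Let $g$ be a self equivalence of $Y$ which induces the identity on $H^*(Y;\F_p)$. Then $\pi_n(g)$ has $p$-power order for each $n$.
\end{Lem}

\begin{proof}
Let $Y[n]$ be the $n$-th Postnikov section of $Y$. Assume inductively that $g$ acts unipotently in each degree of $H^*(Y[n-1];\F_p)$; this is clear when $n=2$. By the long exact sequence for the map $Y\to Y[n-1]$, it acts unipotently on
\[ H^{n+1}(Y[n-1],Y;\F_p)\cong\Hom(\pi_n(Y),\F_p). \]
Hence $\pi_n(g)$ has $p$-power order. So $g$ acts unipotently on $H^*(K(\pi_n(Y),n);\F_p)$, and by the Serre spectral sequence, also in each degree of $H^*(Y[n];\F_p)$.
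\end{proof}

\end{document}
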